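\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ord}{ord}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}

\title{Extended Prelle-Singer Method and a Decision Procedure for Transcendental Elementary Solutions of Second Order Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The extended Prelle-Singer (PS) method looks for null forms and integrating factors through an ansatz, so an unsuccessful search proves nothing. We give an algorithm which decides whether a rational second order equation with algebraic number coefficients has a general solution that is elementary and not algebraic, and which computes that solution. No degree has to be prescribed. For autonomous equations the algebraic case is decided as well. The algorithm rests on a computable degree bound for a null form, valid whenever the general solution is Liouvillian and not algebraic. We also show that in every order an elementary general solution guarantees a solution of the PS determining equations, provided algebraic functions of the independent variable are admitted. An example shows that they must be admitted, which disproves the rationality conjecture on which the method was based.
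\end{abstract}

\section{Introduction}

Prelle and Singer \cite{PS} showed that a system with an elementary first integral has one of a very special shape, and derived from this a procedure for first order ordinary differential equations (ODEs). Duarte, Duarte, da Mota and Skea \cite{DDMS} carried the procedure over to
\begin{equation}
\ddot x=\phi=\frac{P(t,x,\dot x)}{Q(t,x,\dot x)},\label{ode}
\end{equation}
where $P$ and $Q$ are coprime polynomials. They conjectured that an elementary general solution always comes with an elementary first integral whose derivatives are rational. Chandrasekar, Senthilvelan and Lakshmanan \cite{CSL} obtained the determining equations for the null forms $S_i$ and the integrating factor $R$ in any order, and left open the existence of solutions. For (\ref{ode}) the null form obeys
\begin{equation}
D[S]=S^2+\phi_{\dot x}S-\phi_x,\qquad D=\partial_t+\dot x\,\partial_x+\phi\,\partial_{\dot x}.\label{Seq}
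\end{equation}

Later work has produced semi-algorithms for (\ref{Seq}) \cite{ADDM}, a description of the null forms in any order \cite{DM1}, and degree bounds under extra hypotheses on the poles of $S$ \cite{DM2}. The structure of Liouvillian first integrals in higher dimension is treated in \cite{ACPW,CPW}. Terminating algorithms are known for linear equations \cite{Kov,Si80,Si91}. For nonlinear first order equations there are degree bounds \cite{CLP} and fast algorithms in bounded degree \cite{CC}, and Huang, Liu and Zhang \cite{HLZ} have just decided the existence of a rational first integral. We know of no terminating procedure for elementary solutions of the general nonlinear equation (\ref{ode}).

In this paper all equations have coefficients in $\Qb$. Our main results are the following; the terms are defined in Sec.~2.

\begin{theorem}\label{main}
There is an algorithm which, given (\ref{ode}), decides whether its general solution is elementary and not algebraic, and in that case computes it. If $\phi$ does not depend on $t$, one can also decide whether the general solution is elementary.
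\end{theorem}

\begin{theorem}\label{bound}
From $\phi$ one can compute an integer $N$ with the following property. If the general solution of (\ref{ode}) is Liouvillian and not algebraic, then (\ref{Seq}) has a solution which is rational of degree at most $N$ in $x,\dot x$, with coefficients algebraic in $t$.
\end{theorem}

The proofs turn on the rational functions of $x,\dot x$ which satisfy a linear ODE along the solutions. If any two of them are algebraically dependent, the equation reduces to first order through an essentially unique function of small degree. If two are independent, the Galois group of the linear ODE supplies symmetries, and we bound their poles by intersection theory. Theorem~\ref{main} uses the algorithm of \cite{HLZ} as a subroutine, while Theorem~\ref{bound} does not depend on it.

The paper is arranged as follows. In Sec.~2 we prove the existence of null forms for $n$th order ODEs. Sec.~3 collects facts on poles and on first order equations. In Secs.~4 and 5 we obtain the degree bounds in the two cases just described. Sec.~6 contains the algorithm, and Sec.~7 gives two examples, the second of which refutes the conjecture of \cite{DDMS}. We close with some remarks in Sec.~8.

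\section{Prelle-Singer procedure for $n$th order ODEs}

Let $C=\Qb$ and let $k$ be the algebraic closure of $C(t)$. A rational equation $x^{(n)}=\phi$ defines the field $K=k(x,x^{(1)},\dots,x^{(n-1)})$ with the total derivative $D$. We also write $f'=Df$. The constants of a differential field $E$ are denoted by $E^D$, so that $K^D$ consists of first integrals. We use Picard-Vessiot theory as in \cite{vdPS}.

Throughout, $F$ is an algebraically closed differential field. A \emph{Liouvillian tower} over $F$ is a chain $F=L_0\subset\dots\subset L_m=L$ in which $L_i$ is the algebraic closure of $L_{i-1}(\theta_i)$, with $\theta_i'$ or $\theta_i'/\theta_i$ in $L_{i-1}$. It is \emph{elementary} if always $\theta_i'=u'/u$ or $\theta_i'/\theta_i=u'$ for some $u\in L_{i-1}$. New constants are allowed. An extension $E/F$ is Liouvillian (elementary) if it embeds in such a tower. These properties persist when $F$ is enlarged.

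The general solution is called Liouvillian (elementary) if $K/k$ is. It is called \emph{algebraic} if $K^D$ has transcendence degree $n$ over $C$. In any differential extension $L$ of $K$, the fields $K$ and $L^D$ are linearly disjoint over $K^D$. Hence this says exactly that $x$ is algebraic over $L^D(t)$.

We call $\theta\in E\setminus F$ \emph{linear over $F$} if $\theta'=a\theta+b$ with $a,b\in F$. A \emph{module} in $E$ is a finite dimensional $F$-subspace stable under $D$. The union of all modules is a ring $A(E/F)$. We write $E_L$ for the fraction field of $E\otimes_FL$.

The first lemma uses Puiseux expansions in the manner of \cite{ACPW}. The second is known when there are no new constants \cite{Sri}.

\begin{lemma}\label{red}
Let $L$ be a Liouvillian tower over $F$. To each finite dimensional $L$-subspace $M\subset E_L$ one can attach an $F$-subspace $\bar M\subset E$ of the same dimension, preserving inclusions and stability under $D$. If $W\subset E$ is a finite dimensional $F$-subspace and $g\in E_L^*$, then $\overline{LW}=W$ and $\overline{gLW}=\bar gW$ for some $\bar g\in E^*$.
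\end{lemma}

\begin{proof}
By induction we may suppose that $L$ is the algebraic closure of $F(\theta)$, with $\theta$ transcendental. Expand the elements of $E_L$ as Puiseux series in $1/\theta$ with coefficients in $E$. The derivation does not lower the order, and on series of order $\ge0$ it commutes with taking the constant term. Let $\bar M$ consist of the constant terms of the elements of $M$ of order $\ge0$. Only the claim on dimensions needs comment. After multiplication by a common denominator of order $0$, we have $M\subset LW$ for some $W$. Gaussian elimination with pivots of least order gives a basis of $M$ whose coordinate matrix has entries of order $\ge0$ and contains an identity block. Its constant terms form a basis of $\bar M$.
\end{proof}

\begin{lemma}\label{lin}
If $E\ne F$ is Liouvillian over $F$, it contains an element linear over $F$.
\end{lemma}

\begin{proof}
Let $i$ be least such that $E$ and $L_{i+1}$ are not algebraically independent over $F$. Then $EL_i=E_{L_i}$, and $\theta=\theta_{i+1}$ is algebraic over $E_{L_i}$ but not over $L_i$. Its $q$ conjugates over $E_{L_i}$ satisfy the same equation $\theta'=a\theta+b$, with $a,b\in L_i$. Their elementary symmetric functions therefore satisfy
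\[
e_j'=jae_j+(q-j+1)be_{j-1},\qquad e_0=1.
\]
The first $e_j$ outside $L_i$ is linear over $L_i$. Now apply Lemma~\ref{red} to the module $L_i+L_ie_j$.
\end{proof}

The statement on commutativity below goes back to Rosenlicht and Singer \cite{RS}.

\begin{lemma}\label{gal}
Let $M$ be a module in $K$ with Galois group $G$ over $k$. If $K/k$ is Liouvillian, $G$ is connected and solvable. If $K/k$ is elementary, $G$ is commutative.
\end{lemma}

\begin{proof}
$G$ is connected because $k$ is algebraically closed. A basis of $M$, taken in $\dim M$ independent copies of $K$, gives a fundamental matrix with entries in a tower $L$ of the same kind. Let $F$ be the algebraic closure of $kL^D$. Passing from $k$ to $F$ only extends the scalars of $G$, and $L/F$ has no new constants. So $G$ is solvable, and the system can be made triangular.

The Picard-Vessiot field is then obtained from a ring $F[e_1^{\pm1},e_2^{\pm1},\dots]$, with $e_i'/e_i\in F$, by repeatedly adjoining a primitive of an element of the ring built so far. Let $L$ be elementary, and suppose that this ring is $\mathcal R=F[e_i^{\pm1},\ell_j]$ with $\ell_j'\in F$. It is a Picard-Vessiot ring, and by the Kolchin-Ostrowski theorem we may take the $e_i,\ell_j$ algebraically independent. If $z\in L$ and $z'\in\mathcal R$, Liouville's theorem gives
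\[
z'=v'+\sum c_iq_i'/q_i+f,
\]
with $v$ in the fraction field of $\mathcal R$, pairwise non-associate irreducibles $q_i\in\mathcal R$, constants $c_i\neq0$, and $f\in F$. No irreducible $q$ divides $q'$, since $\mathcal R$ has no nonzero proper differential ideal. So every pole of $v'$ is multiple, while $q_i'/q_i$ has a simple pole. It follows that $v\in\mathcal R$ and no $q_i$ occurs, whence $(z-v)'\in F$. By induction the Picard-Vessiot field is generated by exponentials of integrals and by integrals of elements of $F$. Hence $G$ is commutative.
\end{proof}

\begin{theorem}\label{exist}
If $x^{(n)}=\phi$ has an elementary general solution, there is $\theta\in K\setminus k$ with $\theta'\in k$ or $\theta'/\theta\in k$. Consequently there is an elementary first integral whose derivatives lie in $K$, and the determining equations of the extended PS method have a solution $S_1,\dots,S_{n-1},R$ in $K$ with $R\ne0$.
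\end{theorem}

\begin{proof}
Lemma~\ref{lin} gives a module $M\supset k$ of dimension two. Its group is a connected commutative subgroup of the affine group, so it is diagonalizable or unipotent. Thus $M=k+k\theta$ with $\theta'=a\theta$ or $\theta'=b$, where $a,b\in k$. The integral of $a$, or of $b$, is elementary, since $\log\theta$, or $\theta$, is a primitive in an elementary tower. Put $I=\log\theta-\int a\,dt$ or $I=\theta-\int b\,dt$. If the highest derivative in $I$ were $x^{(j)}$ with $j<n-1$, then $DI$ would contain $x^{(j+1)}$. So $R=-I_{x^{(n-1)}}\ne0$, and we take $S_i=-I_{x^{(i-1)}}/R$.
\end{proof}

\section{Poles of the total derivative and first order ODEs}

Let $E$ be a differential function field of dimension one or two over $F$, and let $Z$ be a prime divisor on a smooth model. Take local coordinates $u,v$ with $Z=\{u=0\}$, omitting $v$ on a curve. Put
\[
r(Z)=\max(0,-\ord_ZDu,-\ord_ZDv),\qquad \mu(Z)=\max(0,1-\ord_ZDu,-\ord_ZDv).
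\]
Then $r$ is the order of the pole of $D$, and $\mu$ is the least integer $\ge0$ such that $\ord_ZDf\ge\ord_Zf-\mu$ for all $f$. We call $Z$
\begin{center}
\emph{invariant} if $\mu=0$,\qquad \emph{transverse} if $\mu=r+1$,\qquad \emph{vertical} if $\mu=r\ge1$.
\end{center}
Exactly one of these holds. Vertical divisors occur only on surfaces; they correspond to the vertical leaves in Okamoto's spaces of initial conditions \cite{Oka}. For transverse $Z$,
\begin{equation}
\ord_ZDf=\ord_Zf-\mu\quad\text{whenever }\ord_Zf\ne0.\label{drop}
\end{equation}
By a vector field we mean an $F$-linear derivation of $E$. Two facts will be used repeatedly.

\smallskip
\noindent(F1) Let $E$ be finite over a differential subfield $E_0\supset F$, and let $Z$ lie over a divisor $Z_0$ at which $D$ is regular. If $Z_0$ is invariant, so is $Z$, and a regular vector field tangent to $Z_0$ is regular along $Z$. If $Z_0$ is transverse, so is $Z$, and a vector field regular along $Z_0$ has a pole of order at most $r(Z)$ along $Z$. Indeed the covering is \'etale locally $u_0=u^e$, $v_0=v$, and in the second case $r(Z)=e-1$.

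\smallskip
\noindent(F2) Suppose that a derivation $\eta$ preserving $F$ satisfies $\eta f_i=\sum_ja_{ij}f_j+gf_i$, with $a_{ij}\in F$ and $g\in E$. Then $\eta$ preserves each ring $F[f_1/f_i,\dots,f_s/f_i]$. It is therefore regular on the normalization of the projective variety defined by $(f_1:\dots:f_s)$ \cite{Se66}.

\begin{lemma}\label{curve}
Let $E$ be the function field of a smooth projective curve over $F$. Suppose that $E/F$ is Liouvillian and $E^D=F^D$.
\begin{enumerate}
\item[(a)] The ring $A(E/F)$ generates a field $F(\rho)\neq F$. On the $\rho$-line $\PP^1$ the derivation $D$ is regular and has one or two invariant points.
\item[(b)] Among the vector fields with poles bounded by $\sum_pr(p)p$, let $V_0$ be the largest $F$-subspace stable under $[D,\cdot\,]$. Then $V_0\ne0$. If $\dim V_0=1$, it is spanned by $z\partial_z$ for some $z$ with $z'/z\in F$. If $\dim V_0\ge2$, the ratios of its elements generate a field $F(\tilde\rho)$, where $\tilde\rho$ satisfies a Riccati equation over $F$.
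\end{enumerate}
\end{lemma}

\begin{proof}
(a) The field in question is generated by one module and has no new constants, so it embeds in a Picard-Vessiot extension of $F$. The latter is the function field of a connected linear group, hence rational over $F$. By L\"uroth's theorem and Lemma~\ref{lin} our field is $F(\rho)\ne F$. Regularity follows from (F2). By (\ref{drop}), the poles of a linear element are invariant. Three invariant points could be moved to $0,1,\infty$, which would give $\rho'=0$.

(b) Let the invariant points be $\infty$, or $0$ and $\infty$, so that $\rho'=a\rho+b$. By (F1), $V_0$ contains $\partial_\rho$ and $\rho\partial_\rho$ in the first case. In the second case $b=0$ and $V_0$ contains $\rho\partial_\rho$. For $\xi\in V_0$ we have $D(\xi\rho)=[D,\xi]\rho+a\,\xi\rho$, so $V_0\rho$ is a module. The ratios of elements of $V_0$ thus lie in $F(\rho)$ and generate a field $F(\tilde\rho)$. By (F2), $D$ is regular on the $\tilde\rho$-line, which means that $\tilde\rho'$ is a polynomial of degree at most two in $\tilde\rho$.
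\end{proof}

\section{Second order ODEs with a unique reduction}

From now on $n=2$, $y=\dot x$, $K=k(x,y)$ and $A=A(K/k)$. Degrees are total degrees in $x,y$. The degree of a rational function is the larger of the degrees of its numerator and denominator, and $d=\deg\phi$.

A \emph{pencil} is a subfield of transcendence degree one over $k$ which is algebraically closed in $K$. By L\"uroth's theorem it has the form $k(w)$. Each $f\in K\setminus k$ lies in exactly one pencil, which can be computed. A pencil is \emph{invariant} if $Dw\in k(w)$, that is, if $w$ satisfies a first order ODE.

If $K/k$ is Liouvillian, Lemma~\ref{lin} shows that $A$ has transcendence degree one or two over $k$. We begin with the first case.

\begin{proposition}\label{one}
Let $K/k$ be Liouvillian and let $A$ be contained in a pencil $k(w)$. Then $k(w)$ is invariant, and:
\begin{enumerate}
\item[(a)] $\deg w\le6d$;
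\item[(b)] if $U\supset k$ is differentially closed, $\tilde w\in U(x,y)$, and $D\tilde w$ is algebraic over $U(\tilde w)$, then $\tilde w$ is algebraic over $U(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pencil is invariant because it contains an element $\theta$ linear over $k$.

(a) Let $F$ be the algebraic closure of $k(w)$ and let $E=KF$. The constants of $E$ are algebraic over $K^D\subset A$, so they lie in $F$ and Lemma~\ref{curve} applies. Consider the functions on the $\rho$-line with at most simple poles at the invariant points and no other poles. They form a module of dimension two or three, stable under $\mathrm{Gal}(F/k(w))$. By Galois descent we obtain a $D$-stable $k(w)$-subspace $M\subset K$ of dimension two or three. We assume $\deg w>6d$ and show that $M\subset A$, which is a contradiction.

On $\PP^2_k$ the derivation $D$ can have poles only along the factors of $Q$, where $\mu\le2\ord_ZQ$, and along the line at infinity, where $\mu\le\max(0,\deg P-\deg Q)$. Hence
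\[
\sum_{r(Z)>0}\mu(Z)\deg Z\le2d.
\]
The fibre $\sum m_ZZ$ of $w$ over any $p\in\PP^1(k)$ has degree $\deg w>6d$. So it has a component $Z$ with $r(Z)=0$ or with $m_Z>3\mu(Z)$. The valuation $\nu=\ord_Z/m_Z$ extends $\ord_p$. Put $M_s=\{f\in M:\nu(f)\ge s\}$.

Each $M_s$ is a lattice over the local ring $\OO_p$. To see this, let $\hat k$ be the completion of $k(w)$ at $p$. The nonzero primes of the domain $K\otimes_{k(w)}\hat k$ have residue fields algebraic over $\hat k$, whereas the residue field $k(Z)$ of $\nu$ is transcendental over $k$. So this domain injects into the completion of $K$. Thus $\nu$ defines a norm on the finite dimensional space $M\otimes\hat k$, and its balls are lattices.

If $r(Z)=0$, then $D$ preserves $\OO_p$ and $M_0$. In the other case $\nu(Df)\ge\nu(f)-\epsilon$ with $\epsilon<1/3$, so again $D$ preserves $\OO_p$. Since $\dim M\le3$, the values of $\nu$ on $M\setminus0$ occupy at most three classes modulo $\mathbb Z$. We can therefore choose $s$ with no value in $[s-\epsilon,s)$, and then $DM_s\subset M_s$.

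Thus $D$ is regular on the $w$-line, and $M$ has a $D$-stable lattice $\Lambda_p$ at every $p$. For almost all $p$ we may take the lattice spanned by one fixed basis of $M$. A pole of $\theta$ is an invariant point by (\ref{drop}), and we move it to $w=\infty$. The spaces
\[
w^j\Lambda_\infty\cap\bigcap_{p\ne\infty}\Lambda_p,\qquad j=0,1,2,\dots,
\]
are then $D$-stable. They are the spaces of sections of the twists of a vector bundle on $\PP^1$. So they are finite dimensional over $k$, and for large $j$ they span $M$ over $k(w)$. They lie in $A\subset k(w)$, which contradicts $\dim M\ge2$.

(b) Suppose that $\tilde w$ is transcendental over $U(w)$. By Lemma~\ref{lin}, the algebraic closure of $U(\tilde w)$ in $U(x,y)$ contains an element linear over $U$, and so does $U(w)$. Since $U$ is differentially closed, affine substitutions turn these into algebraically independent constants $c_1,c_2\in U(x,y)$.

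We first show that their coefficients are Liouvillian over $k$. Write $c_1=f/g$ in lowest terms, of degree $e$, with one coefficient equal to $1$. Take generic solutions $z_j=(x_j,y_j)$, independent over $U$, and put $\gamma_j=c_1(z_j)$. Let $\tilde f,\tilde g$ have degree at most $e$ and satisfy the linear equations $\tilde f(z_j)=\gamma_j\tilde g(z_j)$. Then $\tilde fg-f\tilde g$ vanishes at all the $z_j$, so it is zero if we take enough of them. These equations therefore determine $(f,g)$, whose coefficients lie in $k(x_j,y_j,\gamma_j)$. This field is Liouvillian over $k$, the $\gamma_j$ being constants. The same applies to $c_2$. So we may regard $c_1,c_2$ as elements of $L(x,y)$ for a Liouvillian tower $L$ over $k$.

The monomials $c_1^ic_2^j$ with $i+j\le m$ span a module over $L$ of dimension $\binom{m+2}{2}$. It lies in $h^{-m}L[x,y]_{\le me_1}$ for a fixed polynomial $h$ and a fixed integer $e_1$. Lemma~\ref{red} gives a module in $K$ of the same dimension, in which all ratios have degree at most $me_1$. This module lies in $k(w)$, so two of its elements have orders at $w=\infty$ differing by at least $\binom{m+2}{2}-1$. Their ratio has at least this degree, which is impossible for large $m$.
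\end{proof}

\section{Second order ODEs with symmetries}

We now turn to the case in which $A$ has transcendence degree two. We first need a suitable model of $K$.

\subsection{A model of the phase plane}

Let $p$ be a point of a vertical curve on a smooth model. Let $h$ be a local equation of the polar divisor $\Delta=\sum r(Z)Z$, and put $\delta=hD$. We call $p$ \emph{singular} if $\delta\OO_p\subset\mathfrak m_p$. In that case $\delta$ induces an endomorphism of $\mathfrak m_p/\mathfrak m_p^2$, its \emph{linear part}, which is $k$-linear because $\delta t=h$ vanishes at $p$. We call $p$ \emph{simple} if it is not singular, or if the linear part has eigenvalues $\lambda_1\ne0$ and $\lambda_2$ with $\lambda_2/\lambda_1\notin\mathbb Q_{>0}$.

The next lemma adapts Seidenberg's reduction theorem \cite{Se68} to a derivation which also acts on the ground field.

\begin{lemma}\label{model}
One can compute a surface $X$, obtained from $\PP^2_k$ by blowing up points, on which the vertical curves are smooth and all their points are simple. The blow-up of a simple point produces a vertical curve all of whose points are simple.
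\end{lemma}

\begin{proof}
We blow up $p$ using $v=uv_1$, $\delta v_1=(\delta v-v_1\delta u)/u$, and the symmetric chart.

If $p$ is not singular, we may take $\delta u$ to be a unit and $\delta v\in\mathfrak m_p$. The new generator is $u\delta$. The exceptional curve is vertical and has one singular point, with eigenvalues $(\lambda,-\lambda)$.

If $p$ is singular with $\lambda_1\ne\lambda_2$, the generator remains $\delta$. The exceptional curve is vertical and has two singular points, with eigenvalues $(\lambda_1,\lambda_2-\lambda_1)$ and $(\lambda_2,\lambda_1-\lambda_2)$. This proves the second assertion. It also reduces a positive rational ratio, by Euclid's algorithm, to $\lambda_1=\lambda_2\ne0$. One further blow-up then leaves no singular point if the linear part is scalar, and one point with eigenvalues $(\lambda_1,0)$ otherwise.

It remains to remove the singular points with nilpotent linear part, which we call \emph{bad}. There are finitely many of them. First make the support of $\Delta$ a simple normal crossing divisor. At a point $p$ of a vertical curve $Z=\{u=0\}$ we then have $h=u^rv^{r_1}$. Put
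\[
a=\delta u/u\in\OO_p,\qquad b=\delta v/v\in v^{-1}\OO_p,\qquad s=\min(\ord_pa|_Z,\ord_pb|_Z).
\]
Here $b|_Z\ne0$, and $p$ is bad exactly when $s\ge1$.

Let $p$ be bad, and consider the joint Newton polygon of the series $h,a,b$. Its leftmost vertex is $(0,s)$, and all its vertices have height at least $-1$. Blow up $p$, and then corners of the total transform of $uv=0$, until the fractional ideal $(h,a,b)$ is generated by a monomial at each corner.

At a corner the new coordinates $u_1,v_1$ are monomials in $u,v$. After $\delta$ is divided by the generating monomial, the functions $\delta t$, $\delta u_1/u_1$, $\delta v_1/v_1$ are regular and one of them is a unit. If $\delta t$ is a unit, $D$ has no pole there. Otherwise this derivation has a non-nilpotent linear part. If it still has a common factor, dividing by that factor makes it nonsingular. So no corner is bad.

Now let $q$ be any other point of a vertical exceptional curve $Z_1$, of primitive weight $(n_1,n_2)$. Put $\zeta=v^{n_1}/u^{n_2}$, let $u_1$ be a monomial of weight one, and use the coordinates $u_1$ and $\zeta-\zeta(q)$. The generator at $q$ is $\delta_1=\delta/u_1^\ell$, where $\ell$ is the least weight on the polygon. As $Z_1$ is vertical, $\delta_1t$ vanishes on $Z_1$ and $\beta=(\delta_1\zeta/\zeta)|_{Z_1}$ is not zero. The Laurent polynomial $\beta(\zeta)$ comes from one face of the polygon, so its exponents differ by at most $(s+1)/n_1$. The new value of $s$ therefore satisfies
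\[
s_1\le\ord_q\beta-1\le\frac{s+1}{n_1}-1\le s.
\]
If $s_1=s$, then $n_1=1$ and the face contains $(0,s)$, so $\ell=n_2s\ge1$. The pole order of $D$ along $Z_1$ is then $r+n_2r_1-\ell$. Near $q$ the divisor $\Delta$ is supported on $Z_1$, so $r_1=0$ from the second round on. From then on $(s,r)$ decreases lexicographically, and the process stops. All the steps are effective.
\end{proof}

\subsection{The bound for the symmetries}

On $X$ put $T=\sum r(Z)Z$, the sum being over the transverse curves. If the intersection matrix of the vertical curves is negative definite, let $B$ be the $\mathbb Q$-divisor supported on them such that
\begin{equation}
B\cdot Z=-2-T\cdot Z\quad\text{for every vertical }Z,\label{B}
\end{equation}
and put
\begin{equation}
V=H^0\big(X,\,T_X\otimes\OO_X(T+\lfloor B\rfloor)\big).\label{V}
\end{equation}
If there is no vertical curve, take $B=0$. If the matrix is not negative definite, put $V=0$. In all cases $V$ is a computable finite dimensional space of vector fields.

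Let $M\ni1$ be a module such that $K$ is finite over $K_0=k(M)$. Let $\mathcal N/k$ be its Picard-Vessiot extension, with group $G$. We use the intrinsic Lie algebra of Katz \cite{Katz},
\[
\mathfrak g=(\mathrm{Lie}\,G\otimes_C\mathcal N)^G\subset\mathrm{End}_kM.
\]
It has dimension $\dim G$ and is stable under $[D,\cdot\,]$. In every tensor construction on $M$ it preserves the submodules and kills the elements killed by $D$. In particular it preserves the kernel of $\bigoplus_{i\le j}\mathrm{Sym}^iM\to K$ for each $j$. So $\mathfrak g$ acts faithfully by vector fields on $K_0$, and hence on $K$.

\begin{proposition}\label{two}
In this situation the vertical curves of $X$ have a negative definite intersection matrix, and $\mathfrak g\subset V$.
\end{proposition}

\begin{proof}
Let $Y$ be the normalization of the projective surface defined by $M$. By (F2), $D$ and $\mathfrak g$ are regular on $Y$. Resolve the generically finite map $X\dashrightarrow Y$ by point blow-ups $\sigma:\tilde X\to X$. By (F1), a divisor which maps onto a curve of $Y$ is invariant or transverse. So all vertical curves of $\tilde X$ are contracted, and their intersection matrix is negative definite. By Lemma~\ref{model}, the pull-back under $\sigma$ of a divisor supported on vertical curves is again supported on vertical curves. This gives the first claim.

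Let $0\ne\xi\in\mathfrak g$. We bound its pole along each curve $Z\subset X$.

\emph{$Z$ invariant.} Let $M^j$ be the span of the products of $j$ elements of $M$. The spaces $\{f\in M^j:\ord_Zf\ge i\}$ are submodules, so $\xi$ preserves them. Hence $\ord_Z\xi f\ge\ord_Zf$ on $K_0$, and $\xi$ is regular along $Z$ by (F1).

\emph{$Z$ transverse.} Suppose that $Z$ is contracted to a point of $Y$, with local ring $\OO$. Since $D\OO\subset\OO$, equation (\ref{drop}) shows that each nonzero $f\in\OO$ has order $j\mu$ for some $j\ge0$, and that $D^jf$ is a unit of $\OO$. Let $f,g\in\OO$ have the same positive order, and put $u=f/g$. Then $Df=u\,Dg+g\,Du$, and
\[
\ord_Z(g\,Du)\ge\ord_Zg-r>\ord_ZDg.
\]
So $f/g$ and $Df/Dg$ have the same restriction to $Z$. By iteration this restriction lies in $k$. The residue field of $K_0$ would thus be $k$, which is impossible since $k(Z)$ is finite over it. Hence $Z$ maps onto a curve of $Y$, and by (F1) the pole of $\xi$ has order at most $r(Z)$.

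\emph{$Z$ vertical.} Let $B_\xi$ be the vertical part of the polar divisor of $\xi$. If $Z$ occurs in $B_\xi$, then $\xi$ restricts to a nonzero section of $T_X\otimes\OO_X(T+B_\xi)$ on $Z$. The bundle $T_X|_Z$ is an extension of $\OO_Z(Z)$, which has negative degree, by $T_Z$, which has degree at most $2$. Therefore
\[
B_\xi\cdot Z\ge-2-T\cdot Z.
\]
This also holds for the other vertical curves, for which $B_\xi\cdot Z\ge0$. By (\ref{B}), $(B-B_\xi)\cdot Z\le0$ for all vertical $Z$. Write $B-B_\xi=B_+-B_-$ with $B_\pm$ effective and without common component. Then $B_-^2\ge B_+\cdot B_-\ge0$, so $B_-=0$. Thus $B_\xi\le\lfloor B\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $\xi\neq0$ be a vector field with $[D,\xi]=a\xi$, $a\in K$. Then
\[
D(\xi x)=\xi y+a\,\xi x,\qquad D(\xi y)=\phi_x\,\xi x+(\phi_y+a)\,\xi y.
\]
So $\xi x\ne0$, and $S=-\xi y/\xi x$ solves (\ref{Seq}).

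If $A$ has transcendence degree one, take $\xi=w_y\partial_x-w_x\partial_y$ with $w$ from Proposition~\ref{one}. Then $S=w_x/w_y$ has degree at most $12d$. Otherwise choose $M$ as above. If $G$ were trivial, $M$ would be spanned by constants and the general solution would be algebraic. So $\mathfrak g\ne0$. Since $G$ is connected and solvable, $\mathfrak g$ contains a line $k\xi$ stable under $[D,\cdot\,]$, and $\xi\in V$. Write the components of a basis of $V$ over a common denominator. We take for $N$ the maximum of $12d$ and the degrees of the numerators.
\end{proof}

\section{The decision procedure}

Besides standard computations with curves, surfaces and function fields, we use the following algorithms.

\begin{enumerate}
\item[(A1)] In an explicitly given elementary extension of $C(t)$ one can decide whether an element has an elementary integral and find it. One can adjoin logarithms and exponentials, keeping track of algebraic relations and constants. One can decide whether a divisor on a curve over a finitely generated field of characteristic zero has a nonzero principal multiple \cite{Ri70,Ri79,Bro}.
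\item[(A2)] One can compute the solutions in $k$ of a linear differential system over $k$ \cite{Si80}. One can decide whether a homogeneous linear ODE over an elementary extension of a rational function field has a nonzero Liouvillian solution \cite{Si91}.
\item[(A3)] First order statements about a differentially closed field, with parameters in $C(t)$, are decidable \cite{Se56}.
\item[(A4)] One can decide whether a foliation on a smooth projective surface over $\Qb$ has a rational first integral \cite[Theorem 1.3]{HLZ}.
\end{enumerate}

The fields in which we compute are countable. So once an element satisfying a checkable identity is known to exist, it can be found by enumeration.

\subsection{Three subroutines}

The first subroutine is a form of the extension argument of Cerveau and Mattei \cite{CM}.

\begin{lemma}\label{three}
Given a vector field $\xi\ne0$ on $K$ with $[D,\xi]=0$, one can decide whether some $c\in K\setminus k$ satisfies $Dc=\xi c=0$.
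\end{lemma}

\begin{proof}
Let $\xi$ be defined over the function field of a smooth projective curve $\Gamma$ over $C$. The fields $D,\xi$ define a foliation of codimension one on $\mathcal X=\Gamma\times\PP^2$, given by a twisted one-form $\omega$ without divisorial zeros. An algebraic first integral yields a rational one through its minimal polynomial, so we must decide whether $\omega$ has a rational first integral.

Tangency to the foliation at a given regular point imposes three conditions on a hyperplane. So we can find a smooth hyperplane section $\mathcal S$ on which the pull-back of $\omega$ has finitely many zeros. A rational first integral on $\mathcal X$ restricts to one on $\mathcal S$.

Conversely, let $f$ be a rational first integral on $\mathcal S$, and take a smooth hyperplane section of $\mathcal S$ avoiding those zeros. Near this curve the leaves are transverse to $\mathcal S$. Hence $f$ extends along them to a meromorphic first integral on a neighbourhood of the curve in $\mathcal X$. The curve has ample normal bundle, so the extension is algebraic over $\mathbb C(\mathcal X)$ \cite[Theorem 6.7]{Har}. A rational first integral therefore exists over $\mathbb C$, and over $C$ by the Nullstellensatz. It now suffices to apply (A4) to $\mathcal S$.
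\end{proof}

\noindent\textbf{Search for a linear element.} Let $E/F$ be the function field of a curve, where $F$ is the algebraic closure of a finitely generated differential subfield of an explicit elementary extension of $C(t)$. Compute the space $V_0$ of Lemma~\ref{curve}. For this one starts from the Riemann-Roch space and replaces $W$ by $\{\xi\in W:[D,\xi]\in W\}$ until it stabilizes, which is linear algebra over $F$.

If $\dim V_0=1$, use the residues of the dual one-form and (A1) to decide whether it is an $F$-multiple of some $dz/z$. If so, test whether $z'/z\in F$.

If $\dim V_0\ge2$, test whether the ratios generate a field $F(\tilde\rho)$ with $\tilde\rho$ satisfying a Riccati equation. The extension $F(\tilde\rho)/F$ is Liouvillian exactly when the associated second order linear ODE has a nonzero Liouvillian solution, and (A2) decides this. If so, a linear element exists by Lemma~\ref{lin} and is found by enumeration.

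In all other cases the search reports failure. It always terminates. By Lemma~\ref{curve} it succeeds whenever $E/F$ is Liouvillian and $E^D=F^D$.

\medskip
\noindent\textbf{Test of a triangular pair.} A \emph{triangular pair} consists of $\theta_1,\theta_2$, algebraic over $K$, with $\theta_1$ linear over $k$ and $\theta_2$ linear over the algebraic closure of $k(\theta_1)$.

Let $\theta$ be linear over $F$, with $\theta'=a\theta+b$. Then $F(\theta)/F$ is elementary if and only if $\int a$ is elementary and, with $g=\exp\int a$, so is $\int b/g$. For necessity, take for $g$ the difference of two independent copies of $\theta$; then $\log g$ and $\theta/g$ are the required primitives. For sufficiency, put $\theta=g\,(\int b/g+\gamma)$ with a new transcendental constant $\gamma$.

Since $K$ is algebraic over $k(\theta_1,\theta_2)$, at most four integrations by (A1) decide whether the general solution is elementary. If it is, they express $x$ as an algebraic function of $t,\theta_1,\theta_2$ in an explicit tower. There one checks whether $\theta_1$ and $\theta_2$ are algebraic over the field generated by $t$ and the constants. Thus any triangular pair settles the question of Theorem~\ref{main}.

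\subsection{The algorithm}

Steps 1 and 2 build a list of at most two invariant pencils. As soon as a triangular pair appears, we test it and stop.

\medskip
\noindent\textbf{Step 1.} Let $U$ be a differential closure of $k$. Consider the $\tilde w\in U(x,y)\setminus U$ of degree at most $6d$ with
\[
\tilde w_x(D\tilde w)_y=\tilde w_y(D\tilde w)_x.
\]
Use (A3) to decide whether such functions exist and all have the same ratio $S=\tilde w_x/\tilde w_y$. If so, $S$ is definable over $k$, so its coefficients lie in $k$. The displayed condition depends only on this ratio, and $\tilde w_x=S\tilde w_y$ is an algebraic condition on the coefficients of $\tilde w$. Hence one such $\tilde w$ lies in $K$. Find it and list its pencil.

\medskip
\noindent\textbf{Step 2.} Compute the space $V$ of (\ref{V}) and its largest subspace stable under $[D,\cdot\,]$. Using (A2), find a $C$-basis $\xi_1,\dots,\xi_s$ of
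\[
\mathfrak s=\{\xi\in V:[D,\xi]=0\}.
\]
If $s=0$, do nothing. Otherwise one of three cases occurs.

(i) The $\xi_i$ are dependent over $K$. Express one of them in terms of a maximal independent subset. The coefficients lie in $K^D$, and one of them is not in $C$. List its pencil.

(ii) $s=1$. Apply Lemma~\ref{three} to $\xi_1$. If $c$ exists, list its pencil.

(iii) $s=2$ and $\xi_1,\xi_2$ are independent over $K$. Let $\omega_1,\omega_2\in\Omega_{K/k}$ be the dual forms. They are killed by $D$, acting as the Lie derivative.

Compute the exact forms in $k\omega_1+k\omega_2$. This is linear algebra, because the poles of a primitive are bounded by those of the $\omega_i$. They form a $D$-stable subspace, so its reduced echelon basis has coefficients in $C$. The primitives $\theta$ of this basis therefore satisfy $\theta'\in k$.

Next let $f_j\in k[x,y]$ define the affine polar curves of $\omega_1,\omega_2$. Compute a basis of the group of products $\theta=\prod f_j^{m_j}$, $m_j\in\mathbb Z$, with $\theta'/\theta\in k$.

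If two of the elements $\theta$ found in these two ways are algebraically independent over $k$, they form a triangular pair. Otherwise, if there are any, list their common pencil.

\medskip
\noindent\textbf{Step 3.} Treat each listed pencil $k(w)$ as follows. The first order equation for $w$ defines a foliation on a surface over $\Qb$, so (A4) decides whether $k(w)$ contains a constant outside $C$. If it does, call that constant $\theta_1$. Otherwise search for an element $\theta_1\in k(w)$ linear over $k$.

If $\theta_1$ is found and $k(\theta_1)/k$ is elementary, let $F$ be the algebraic closure of $k(w)$ and search for an element $\theta_2\in KF$ linear over $F$. If no pencil yields a triangular pair, answer ``no''.

\begin{proof}[Proof of Theorem~\ref{main}]
Every step terminates, and an answer obtained from a triangular pair is correct. It remains to show that a pair is found when the general solution is elementary and not algebraic.

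It is enough that Step 2 produces a pair, or that some listed pencil contains $K^D$. Indeed, for such a pencil both searches of Step 3 are applied to Liouvillian extensions without new constants, so they succeed.

If $A$ has transcendence degree one, Proposition~\ref{one} shows that Step 1 lists the pencil containing $A$, and $A\supset K^D$.

Let $A$ have transcendence degree two, and choose $M$ and $G$ as in Sec.~5.2. The group $G$ is nontrivial, and commutative by Lemma~\ref{gal}. So $\mathfrak g=k\otimes\mathrm{Lie}\,G$, the fields in $\mathrm{Lie}\,G$ commute with $D$, and Proposition~\ref{two} gives $\mathrm{Lie}\,G\subset\mathfrak s$.

Suppose first that $K^D=C$. Then $k(M)$ embeds in the Picard-Vessiot extension, so $\dim G\ge2$. Case (i) is excluded, so we are in case (iii). For the element $\theta$ of Theorem~\ref{exist}, one of the forms $d\theta$ and $d\theta/\theta$ is killed by $D$, and so lies in $C\omega_1+C\omega_2$. Hence Step 2 produces a pair or a pencil, and every pencil contains $K^D$.

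Suppose next that $K^D\ne C$. Then $K^D$ has transcendence degree one. The field $kK^D$ is rational over $k$ by L\"uroth's theorem, so $K^D=C(c)$. We may take $c\in M$. Then a nonzero $\xi\in\mathrm{Lie}\,G$ kills $c$. In cases (i) and (ii) the pencil of $c$ is therefore listed.

In case (iii), a nonzero form in $C\omega_1+C\omega_2$ annihilates $\xi$. It equals $g\,dc$ with $Dg=0$, so $g\in C(c)$. If $g(c)\,dc$ has no residues, it has a primitive in $C(c)$. Otherwise it has two nonzero residues, which we may place at $c=0$ and $c=\infty$. Then $c$ is, up to a factor in $k$, a product of powers of the $f_j$. In both situations Step 2 produces a pair or lists the pencil of $c$. This proves the first assertion.

Finally let $\phi$ be independent of $t$. Algebraic solutions are elementary, so it suffices to decide whether the general solution is algebraic. If it is, then $x$ and $y$ are algebraically dependent over the constants. By linear disjointness, $y\partial_x+\phi\partial_y$ then has a first integral $c\in C(x,y)$. The existence of $c$ is decided by (A4). When $c$ exists, the general solution is algebraic exactly when $dt=dx/y$ is exact on a component of the generic level curve of $c$, and (A1) decides this.
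\end{proof}

\section{Examples}

\subsection{Example 1}

The equation $\ddot x=(2x-1)\dot x^2/(1+x^2)$ is solved in \cite{CSL} by an ansatz. Its solutions have movable transcendental singularities, so they are not algebraic in the solutions of a fixed linear ODE. Hence $A$ has transcendence degree one, and Step 1 finds the unique invariant pencil
\[
w=\frac{\dot x}{1+x^2},\qquad w'=-w^2.
\]
Over $k(w)$ there remains the Riccati equation $x'=w(1+x^2)$. A triangular pair is
\[
\theta_1=\frac1w,\quad\theta_1'=1,\qquad\theta_2=\frac{1+ix}{1-ix},\quad\theta_2'=\frac{2i}{\theta_1}\,\theta_2.
\]
Thus $\theta_1=t+\gamma_1$ and $\theta_2=\gamma_2(t+\gamma_1)^{2i}$, which recovers $x=\tan\log(I_1t+I_2)$.

\subsection{Example 2}

The conjecture of \cite{DDMS} fails for
\begin{equation}
16t(1-t)\ddot x+8(1-2t)\dot x+x=\frac1t.\label{cex}
\end{equation}
Constructions of this kind, based on a linear equation with finite monodromy, are used in \cite{CPW} to show that Liouvillian first integrals may require algebraic extensions. Here we work over $\mathbb C$.

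Put $t=\sin^2s$ and $\zeta=e^{is/2}\in k$. Equation (\ref{cex}) becomes $4x_{ss}+x=1/\sin^2s$, and
\[
\theta_\pm=\zeta^{\mp1}(2x_s\pm ix)\qquad\text{satisfy}\qquad\frac{d\theta_\pm}{ds}=\frac{\zeta^{\mp1}}{2\sin^2s}.
\]
The forms $\zeta^{\mp1}ds/(2\sin^2s)$ are rational in $\zeta$, so the general solution is elementary. Their residues at $s=0$ and $s=\pi$ are $(\mp i/4,-1/4)$. These two vectors are independent, so no nonzero constant combination of the forms has an algebraic primitive. By Ostrowski's theorem, $K=k(\theta_+,\theta_-)$ has no new constants. In the notation of Secs.~5 and 6 we have $X=\PP^2$, and $\mathfrak s$ is spanned by the fields $\partial/\partial\theta_\pm$.

Let $S\in K$ solve (\ref{Seq}). Then $D$ preserves the line spanned by $dy+S\,dx$ in $\Omega_{K/k}$. Since $D$ kills $d\theta_\pm$, this line is spanned by $\alpha\,d\theta_++\beta\,d\theta_-$ with $\alpha,\beta\in\mathbb C$. Hence
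\[
S=-\dot u/u,\qquad u=\alpha\zeta^{-1}+\beta\zeta.
\]
If $S$ were rational in $t$, the line $\mathbb Cu$ would be stable under $\zeta\mapsto i\zeta$ and $\zeta\mapsto1/\zeta$, both of which fix $t$. The first substitution forces $\alpha\beta=0$, and the second excludes this.

So (\ref{cex}) has no rational null form. A first integral $I$ with rational derivatives would give one, namely $I_x/I_{\dot x}$. Hence no such integral exists, and the algebraic functions of $t$ in Theorems~\ref{bound} and \ref{exist} cannot be dispensed with.

\section{Final Remarks}

We have shown that the determining equations of the extended PS method are solvable in every order when the general solution is elementary. In second order we have replaced the ansatz by computed bounds and obtained a terminating procedure.

A negative answer of the algorithm excludes a transcendental elementary general solution. For non-autonomous equations it leaves open whether all solutions are algebraic. That question is Poincar\'e's problem in dimension three, which we have not settled. We also do not decide the existence of an elementary first integral when the general solution is not elementary, and we give no estimate of the running time. An extension to third and higher orders along these lines would need analogues of Lemma~\ref{model} and Proposition~\ref{two} in higher dimension.

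\end{document}
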